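# Exact criterion for continuous bands in a two-strand Fibonacci ladder with arbitrary couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Continuous bands in multi-strand Fibonacci lattices have been engineered by choosing commuting potential and hopping matrices and making one of the resulting independent chains periodic. For two strands we drop the commutation and determine the absolutely continuous spectrum for every real choice of the matrices, with invertible hopping. Unless the ladder is periodic up to a gauge transformation, its spectrum consists of a set of zero measure and finitely many bands, given by three explicit equations. For symmetric hopping, the known correlation between the parameters turns out to be necessary, up to a sign. For non-symmetric hopping, bands occur without commutation. As an application, strips of any width in which Fibonacci and ordered strands alternate are solved. In particular, an ordered chain placed between two Fibonacci chains loses its entire band at every non-zero coupling.

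*Keywords:* delocalization, Fibonacci ladder, renormalization, Mahler's method.

## I. Introduction

The Fibonacci chain is the standard example of a lattice that is ordered and yet has no energy bands. Trace map renormalization [1] suggested, and Sütő proved [2], that its spectrum is a Cantor set of zero measure. Similar results hold for modulated hopping [3], for many other sequences [4], and for generic chains of quantum graphs [5]. Coupling several chains changes the picture, since correlated ladders can carry continuous bands even when they are disordered [6] or quasiperiodic [7].

The work closest to ours is that of Mukherjee, Nandy and Chakrabarti [8]. In their Fibonacci strips the potential and hopping matrices commute, so the strip splits into independent chains. A correlation between the parameters then makes one chain periodic. This is a sufficient condition for a band. They also report numerical evidence of bands in a non-commuting strip containing one ordered strand.

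Here we ask for a necessary and sufficient condition. For one chain, Kotani's theorem excludes absolutely continuous spectrum for aperiodic potentials with finitely many values [9]. On a strip, the vanishing Lyapunov exponents count the open channels [10,11], but the corresponding rigidity theorems require every channel to be open [10,12]. Ge, Jitomirskaya and You obtained a partial reflectionless property with only one open channel [13]. We know of no earlier result that decides, at all parameter values, when a Fibonacci ladder can have an open channel beside an evanescent one.

Our main tool is Mahler's method from transcendence theory [14], applied to the renormalization of the transfer matrices. An open channel forces algebraic relations among the decaying solutions. If the two channels were coupled, these relations would produce rational functions of the energy that vary faster than their degree allows.

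The outcome is an exact criterion for two strands, with no commutation, genericity or weak coupling assumption. It also covers wider strips whose matrices split into blocks of size at most two. The strips solved in Ref. [8] are those with blocks of size one.

Section II describes the model and states the criterion, and Section III proves it. Section IV treats band engineering and ordered strands. Section V concludes.

## II. The model and the method

### A. The Hamiltonian and the band criterion

The rule $L\to LS$, $S\to L$ generates words $G_1=L$, $G_2=LS$, $G_3=LSL,\dots$ of lengths $q_m$, with $q_{m+1}/q_m\to\tau=(1+\sqrt5)/2$. Let $\Omega$ be the set of two-sided sequences $\omega$ whose finite blocks occur in these words. Let $\sigma$ be the shift and $\mathbb P$ its unique invariant probability. The bond $\omega_n$ joins rungs $n$ and $n+1$, and
$$(H\psi)_n=T_{\omega_n}\psi_{n+1}+T_{\omega_{n-1}}^{t}\psi_{n-1}+V_n\psi_n,\qquad \psi_n\in\mathbb C^2. \tag{1}$$
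Here $T_L,T_S$ are real invertible matrices. The real symmetric matrix $V_n$ is $V_\alpha$, $V_\beta$ or $V_\gamma$ according as $\omega_{n-1}\omega_n$ is $LL$, $LS$ or $SL$.

Every block recurs in every $\omega$. Hence the spectrum $\Sigma$ is independent of $\omega$, and it lies in the essential spectrum of $H$ and of each half-infinite ladder. It has no isolated points, because eigenvalues have finite multiplicity.

Consider a wave with a fixed transverse profile $\phi\ne0$ that gains the phase $k_b$ across each bond $b\in\{L,S\}$. It solves $H\psi=E\psi$ exactly when
$$\begin{aligned}
(V_\alpha+e^{ik_L}T_L+e^{-ik_L}T_L^t)\phi&=E\phi,\\
(V_\beta+e^{ik_S}T_S+e^{-ik_L}T_L^t)\phi&=E\phi,\\
(V_\gamma+e^{ik_L}T_L+e^{-ik_S}T_S^t)\phi&=E\phi .
\end{aligned}\tag{2}$$
Let $\mathcal B$ be the set of energies at which (2) has a solution with real $k_L,k_S$. It is compact and semialgebraic, hence a finite union of closed intervals and points.

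Call the ladder *trivial* if a change $\psi_n\to O_n\psi_n$, with orthogonal $O_n$, turns it into the periodic ladder built from $T_L$ and $V_\alpha$.

**Theorem.** *If the ladder (1) is not trivial, then $\mathcal B\subset\Sigma$ and $\Sigma\setminus\mathcal B$ has zero Lebesgue measure. For every $\omega$, the absolutely continuous spectrum is the union of the non-degenerate intervals of $\mathcal B$. In particular, if $\mathcal B$ is finite, $\Sigma$ is a Cantor set of zero measure.*

### B. Transfer matrices and Fibonacci words

Below, $c$ and $C$ denote positive constants. Write $V_n=A_{\omega_{n-1}}+B_{\omega_n}$, with $A_L=V_\alpha$, $A_S=V_\gamma$, $B_L=0$ and $B_S=V_\beta-V_\alpha$. For a solution of $H\psi=z\psi$, put $\pi_n=T_{\omega_n}\psi_{n+1}+B_{\omega_n}\psi_n$ and $\Psi_n=(\psi_n,\pi_n)$. Then $\Psi_n=M_{\omega_n}\Psi_{n+1}$, where
$$M_b(z)=\begin{pmatrix}1&0\\B_b&1\end{pmatrix}\begin{pmatrix}(T_b^t)^{-1}&0\\0&T_b\end{pmatrix}\begin{pmatrix}z-A_b&-1\\1&0\end{pmatrix}.$$
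These matrices preserve the standard bilinear symplectic form $\langle\,,\rangle$, to which $\perp$ will refer. For $z=E+i\eta$ with $\eta\ge0$, the form $h(\Psi)=\operatorname{Im}(\pi^\dagger\psi)$ obeys
$$h(M_b\Psi)=h(\Psi)+\eta|\psi|^2,\qquad h(M_bM_{b'}\Psi)\ge h(\Psi)+c\eta|\Psi|^2. \tag{3}$$

We use three known facts.

(a) A subadditive function of Fibonacci blocks, divided by the block length, converges as the length grows [15]. Thus the singular values of transfer matrix products have uniform exponential rates $\pm\lambda_1(z),\pm\lambda_2(z)$, with $\lambda_1\ge\lambda_2\ge0$. As an infimum of continuous functions, $\lambda_1$ is upper semicontinuous.

(b) A uniform exponential gap between singular values gives a dominated invariant splitting [16]. Such a splitting persists for nearby $z$, is Hölder continuous in $\omega$, and is holomorphic in $z$. The sum of the exponents above the gap is harmonic [17].

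(c) By the Thouless formula [18], $\lambda=\lambda_1+\lambda_2$ is a constant plus the logarithmic potential of a positive measure of mass two on $\Sigma$.

Where $\lambda_2>0$, the data $\Psi_0$ of solutions decaying to the right and to the left form transversal Lagrangian planes $F_2^+$ and $F_2^-$. The Green's function then decays exponentially, so $\lambda_2=0$ on $\Sigma$. For $\eta>0$, (3) gives $\lambda_2>0$ and $h>0$ on $F_2^+\setminus\{0\}$.

Where $\lambda_1>\lambda_2$, the fastest decaying solutions form lines $F_1^\pm$. The central plane $F^c=(F_1^+\oplus F_1^-)^\perp$ complements them. The spaces marked $+$ depend only on the bonds to the right of rung $0$, and those marked $-$ only on the bonds to its left.

We also need some standard combinatorics [19,20]. Successive occurrences of a block of length $k$ are between $ck$ and $Ck$ apart. For $m\ge2$, $G_m$ is a palindrome $\Pi_m$ followed by $LS$ for even $m$ and by $SL$ for odd $m$. Let $W_m$ be the matrix product along $\Pi_m$. Put $P_m=M_LM_S$ for even $m$ and $P_m=M_SM_L$ for odd $m$. Then
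$$W_{m+2}=W_mP_mW_{m+1}=W_{m+1}P_{m+1}W_m. \tag{4}$$
There are two sequences $\omega^0,\omega^1\in\Omega$ that differ only in the bonds $\omega_0\omega_1$, which are $LS$ and $SL$ respectively. In both, this pair is preceded and followed by every $\Pi_m$.

**Lemma 1.** *Let $f$ be a Hölder map from $\Omega$ to a metric space. If $f(\sigma^n\omega^0)=f(\sigma^n\omega^1)$ for all $n\ne1$, then $f$ is constant.*

*Proof.* The sequences in $\Omega$ code the rotation of a circle by $1/\tau$. The blocks in the window $[-k,k]$ correspond to $2k+2$ arcs, and $f$ varies by at most $Ce^{-ck}$ on each. The two one-sided codings of an endpoint are $\sigma^n\omega^0$ and $\sigma^n\omega^1$, with a different $n$ for each endpoint. The circle remains connected when the endpoint with $n=1$ is removed. So $f$ varies by at most $C(2k+2)e^{-ck}$, which tends to zero. ∎

Reflection of the ladder preserves $\Omega$, the class (1) and triviality. Every statement below therefore has a mirror image.

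## III. Derivation of the criterion by renormalization

### 1. The waves (2) give absolutely continuous bands

The waves are bounded, so $\mathcal B\subset\Sigma$. On an interval of $\mathcal B$, a semialgebraic choice of $\phi,k_L,k_S$ is real analytic outside a finite set. The number of $L$ bonds among any $n$ consecutive ones is $n/\tau+O(1)$. The phase at rung $n$ is therefore
$$\theta_n=n\bar k+\delta_n(k_L-k_S),\qquad \bar k=k_L/\tau+k_S/\tau^2,$$
with bounded numbers $\delta_n$. The function $\bar k$ is not locally constant, since analytic continuation would otherwise give a bounded solution at a non-real energy.

Take a smooth $f\not\equiv0$ with compact support where $\bar k'\ne0$. Integration by parts shows that $\psi_n=\int f e^{i\theta_n}\phi\,dE$ is square summable. Since $H$ multiplies $f$ by $E$, the spectral measures between $\psi$ and the site vectors are the components of $fe^{i\theta_n}\phi\,dE$. Thus $\psi$ is a non-zero absolutely continuous vector, with spectral support in the support of $f$. The whole interval lies in the absolutely continuous spectrum.

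It remains to prove $|\Sigma\setminus\mathcal B|=0$. From now on the ladder is not trivial.

### 2. What a spectrum of positive measure implies

The spectrum is covered by countably many sets $Z$ of two kinds. In each case $\mathcal D$ is a disc centred on the real axis and $\mathcal D_+$ is its upper half.

- **Kind I.** $Z=\Sigma\cap\{\lambda_1=0\}\subset\mathcal D$. Here we set $F_1^\pm=0$ and $F^c=\mathbb C^4$.
- **Kind II.** $Z=\Sigma\cap\mathcal D$, where $\mathcal D$ is small and $\lambda_1>\lambda_2$ on it.

For $z\in\mathcal D_+$ put $F^o=F_2^+\cap F^c$. The quotient $Q=(F_1^-)^\perp/F_1^-$ is isomorphic to $F^c$ and depends only on the left bonds. The next proof begins with Kotani's inequality [10] and continues with a Lusin argument of the type used in Livšic theory.

**Lemma 2.** *If $|Z|>0$, then $F^o(\omega^0)$ and $F^o(\omega^1)$ have the same image in $Q$ for all $z\in\mathcal D_+$.*

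*Proof.* Choose a frame of $Q$ that is Hölder in the left bonds and holomorphic in $z$, and in which $h$ has the block form $\operatorname{diag}(1,-1)$ for real $z$. This is possible because $\Omega$ is totally disconnected. Write the image of $F^o$ as the graph of a matrix $w(\omega,z)$. In kind II, $h$ stays close to this form when the frame is lifted to $F^c$ over a small disc. In both kinds, positivity of $h$ on $F^o$ makes $w$ uniformly bounded on $\mathcal D_+$.

Let $\delta$ be the minimum of $h$ over unit vectors of $F^o$, and let $\lambda^o$ be the sum of the exponents on $F^o$. Measuring volumes with $h$, we get from (3)
$$4\lambda^o(E+i\eta)\ge\int\log(1+c\eta/\delta)\,d\mathbb P .$$
Here $\lambda^o$ is $\lambda$ or $\lambda-\lambda_1$, and it vanishes on $Z$. By (c), $\partial_\eta\lambda$ is a Poisson integral, which stays bounded as $\eta\to0$ for almost every $E$. With (b), the left side is $O(\eta)$ for almost every $E\in Z$. Fatou's lemma gives $\delta(\omega,E+i0)>0$, that is $\|w(\omega,E+i0)\|<1$, almost everywhere on $\Omega\times Z$.

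Give the ball $\|w\|<1$ its invariant metric. Regard $\omega\mapsto w(\omega,\cdot+i0)$ as a map into the ball-valued functions on $Z$, with convergence in measure. By Lusin's theorem it is continuous on a compact set $\mathcal K$ of probability as close to one as we wish.

The sequences agreeing with $\omega^0$ on $[-3k,3k]$ form a set of probability at least $c/k$. Its translates by $p\in[k,2k]$ overlap with bounded multiplicity. Over this set, the mean number of such $p$ with $\sigma^{-p}\omega\notin\mathcal K$ is at most $Ck\,\mathbb P(\mathcal K^c)<k/2$. The same holds for $\omega^1$.

We can therefore pick $\omega,\omega'$ in the two sets and one $p$ with $\sigma^{-p}\omega,\sigma^{-p}\omega'\in\mathcal K$. These shifted sequences agree on $[-k,k-1]$. The invariant distance between their values of $w$ thus tends to zero in measure as $k\to\infty$.

Now transport from rung $-p$ to rung $0$. At real energy the transfer matrices on $Q$ are isometries of the ball. Along $\omega$ and $\omega'$ the one-step matrices differ by $O(e^{-ck})$, and for $E\in Z$ their products grow subexponentially. The two products therefore differ by a factor tending to the identity.

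Hence $w(\omega,\cdot)-w(\omega',\cdot)\to0$ in measure on $Z$. These differences are bounded and holomorphic, so they tend to zero in $\mathcal D_+$ by the two-constants theorem. They also tend to $w(\omega^0,z)-w(\omega^1,z)$. ∎

Let $u^+\subset U^+$ denote $F_1^+\subset F_2^+$ at rung $2$, and let $u^-\subset U^-$ denote $F_1^-\subset F_2^-$ at rung $0$. These spaces are common to $\omega^0$ and $\omega^1$.

We claim that $P_0U^+\not\equiv P_1U^+$. Otherwise Lemma 1 makes $F_2^+$ independent of $\omega$. It is then invariant under $M_L$, and by (3) it is the decaying plane of the periodic ladder. Every half-ladder starting just after an $L$ bond then has the same Green's function on its first rung as the periodic half-ladder.

Real block Jacobi matrices with the same such function differ by orthogonal transformations of the rungs [21]. Moving the starting rung to $-\infty$ and using compactness shows that the ladder is trivial. This proves the claim.

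By Lemma 2, the set of kind I has zero measure. **We now fix $Z$ of kind II with $|Z|>0$, and prove $Z\subset\mathcal B$.**

Let $\mathcal O$ be the component of $\{\operatorname{Im}z>0,\ \lambda_1>\lambda_2\}$ containing $\mathcal D_+$. Among the meromorphic functions on $\mathcal O$, affine coordinates of our spaces generate the fields
$$\mathcal F_0=\mathbb C(z,U^+,U^-)\ \subset\ \mathcal F=\mathcal F_0(u^+,u^-).$$

**Lemma 3.** *The fields $\mathcal F_0$ and $\mathcal F$ have the same transcendence degree $d$ over $\mathbb C$.*

*Proof.* Each $v\in\mathbb C^4/U^-$ has unique lifts $v_0\in P_0U^+$ and $v_1\in P_1U^+$. Since the three planes are Lagrangian, the form $(v,v')\mapsto\langle v_0,v_1'\rangle$ is symmetric. It is defined over $\mathcal F_0$, and it is non-zero because $P_0U^+\not\equiv P_1U^+$.

Let $v$ span the line $(u^-)^\perp/U^-$. Its lifts span $F^o(\omega^0)$ and $F^o(\omega^1)$. Lemma 2 gives $v_1-v_0\in u^-$, so $\langle v_0,v_1\rangle=0$. This line is thus a root of a non-zero binary quadratic form, and $u^-$ is algebraic over $\mathcal F_0$. The mirror argument applies to $u^+$. ∎

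### 3. The renormalization equations in triangular form

We next express the transfer matrices through their decaying directions and small scale factors. The idea is suggested by the abelianization of flat connections [22].

Choose a generic constant basis in which the symplectic form is antidiagonal. Write the Gauss decomposition
$$W_m=\ell_m\Delta_mr_m,\qquad \Delta_m=\operatorname{diag}(a_m,a_m',1/a_m',1/a_m),$$
with $\ell_m$ lower and $r_m$ upper unitriangular. Put $x_m=a_m'/a_m$, $y_m=(a_m')^{-2}$ and $g=\lambda_1-\lambda_2$.

On $\mathcal O$ the four exponents are distinct, so by (b) the flags of singular vectors of $W_m$ converge. We discard the discrete set where the limiting flags are not in general position with the basis. Elsewhere, locally uniformly,
$$\ell_m\to\ell_\infty,\quad r_m\to r_\infty,\quad \frac{\log|x_m|}{q_m}\to-g,\quad \frac{\log|y_m|}{q_m}\to-2\lambda_2. \tag{5}$$
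The first column of $\ell_\infty$ spans $u^+$ and its first two span $U^+$. The last columns of $r_\infty^{-1}$ describe $u^-$ and $U^-$ in the same way. Both matrices have entries in $\mathcal F$.

Put $\hat\ell_m=\ell_\infty^{-1}\ell_m$, $\hat r_m=r_mr_\infty^{-1}$ and $K_m=r_\infty P_m\ell_\infty$. The leading principal minors of $K_m$ do not vanish, by transversality of the splittings at $\omega^0$ and $\omega^1$. Let $\mathsf L,\mathsf D,\mathsf R$ denote the three Gauss factors of a matrix. Comparing factors in (4) gives six relations, among them
$$\begin{aligned}
\hat\ell_m&=\hat\ell_{m+2}\,\Delta_m\,\mathsf L(\hat r_mK_m\hat\ell_{m+1})^{-1}\Delta_m^{-1},\\
\hat r_m&=\Delta_m^{-1}\,\mathsf R(\hat r_{m+1}K_{m+1}\hat\ell_m)^{-1}\Delta_m\,\hat r_{m+2},\\
\Delta_{m+2}&=\Delta_m\,\mathsf D(\hat r_mK_m\hat\ell_{m+1})\,\Delta_{m+1}.
\end{aligned}\tag{6}$$
For a vector space $\mathcal L$ of functions, $\mathcal L^k$ denotes the span of its $k$-fold products. Let $f_0=f_1=1$ and $f_{j+2}=f_{j+1}+f_j$.

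**Lemma 4.** *Fix $j\ge0$ and let $m\to\infty$ through even values. Then $\ell_{m+j},r_{m+j},x_{m+j},y_{m+j}$ have locally uniform asymptotic expansions, to all orders, in powers of $x_m,x_{m+1},y_m,y_{m+1}$. The coefficients do not depend on $m$. Those of total order $k$ lie in $\mathcal L^{2k+1}$, for one finite-dimensional complex space $\mathcal L\subset\mathcal F$ containing $1$ and $z$.*

*Proof.* The conjugations in (6) multiply each off-diagonal entry by a non-constant monomial in $x_m,y_m$. The last equation gives $x_{m+2}$ and $y_{m+2}$ as $x_mx_{m+1}$ and $y_my_{m+1}$ times factors with non-zero limits.

Let $\varepsilon$ be the largest modulus of the four variables. It follows that $x_{m+j}$, $y_{m+j}$, $\hat\ell_{m+j}-1$ and $\hat r_{m+j}-1$ are $O((C\varepsilon)^{f_j})$. Only finitely many $j$ matter at each order.

Suppose all expansions are known below order $k$. The last equation gives order $k$ of the $x$'s and $y$'s. The first two then give order $k$ of the $\hat\ell$'s and $\hat r$'s, working downwards in $j$. The remainders are $O(\varepsilon^{k+1})$.

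Since $K_m$ has period two, (6) involves finitely many rational functions of the entries of $\hat\ell-1$ and $\hat r-1$. Normalize their denominators to have constant term one. Let $\mathcal L$ be spanned by the coefficients of their numerators and denominators, by $z$, and by the entries of $\ell_\infty,r_\infty$. Their Taylor coefficients of order $p$ then lie in $\mathcal L^{p+1}$.

We claim that the coefficients of order $k\ge1$ lie in $\mathcal L^{2k-2}$ for the $x$'s and $y$'s, and in $\mathcal L^{2k-1}$ for the $\hat\ell$'s and $\hat r$'s. Substituting series of the second type into one of the rational functions gives coefficients in $\mathcal L^{2k+1}$. Each further factor $x$ or $y$ lowers this exponent by two. The claim follows by induction from (6), and multiplying by $\ell_\infty$ or $r_\infty$ proves the lemma. ∎

We drop $m$ from the notation for the formal series. Their variables are then $x_0,x_1,y_0,y_1$. By (5), the monomial $x_0^{n_0}x_1^{n_1}y_0^{n_2}y_1^{n_3}$ decays at the rate
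$$\mu(z)=(n_0+\tau n_1)\,g+2(n_2+\tau n_3)\,\lambda_2 .$$
The ratio $g/\lambda_2$ is not constant, because it diverges on approaching $Z$. Distinct monomials therefore have distinct harmonic rates.

Suppose $R_m$ has a non-zero expansion, and let $\mu_*(z)$ be the least rate among its monomials. Then, locally uniformly,
$$q_m^{-1}\log|R_m(z)|\le-\mu_*(z)+o(1). \tag{7}$$
Equality holds wherever a single monomial attains the minimum and its coefficient does not vanish. Such points are dense. In particular, the formal series obey all six relations satisfied by the actual quantities.

### 4. The role of the coupling between the channels

**Lemma 5.** *Suppose that $P_0u^+$ and $P_1u^+$ do not agree identically modulo $U^-$. Then, at $y_0=y_1=0$, some entry of $\ell_0,\ell_1,r_0,r_1$ is transcendental over $\mathcal F(x_0,x_1)$.*

The proof parallels the transcendence proof for Sturmian continued fractions [23]. It uses the following functional Roth estimate, whose Wronskian proof goes back to Ref. [24].

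Let $\mathsf k$ be algebraically closed of characteristic zero, and let $s_0,s_1,s_2\in\mathsf k((1/\zeta))$ be algebraic over $\mathsf k(\zeta)$. If $s=\sum p_is_i\ne0$, with polynomials $p_i$ of degree at most $q$, then its order of vanishing at infinity satisfies
$$\operatorname{ord}s\le4q+O(1). \tag{8}$$

To see this, let $\mathcal A$ be the $\mathsf k$-span of all conjugates of the $s_i$. Since $\dim\mathcal A^k$ grows polynomially, we can fix $k$ with $\dim\mathcal A^{k+1}\le\frac53a$, where $a=\dim\mathcal A^k$. The space $\sum p_i\mathcal A^{k+1}$ is Galois stable, has dimension at most $5a$, and contains $s\mathcal A^k$. Its Wronskian $\mathcal W$ is non-zero, and a fixed power of $\mathcal W$ is rational in $\zeta$.

Compute $\mathcal W$ with a basis of products $p_ie$, where $e$ runs over a fixed basis of $\mathcal A^{k+1}$. Its finite poles have bounded number and order, so $\operatorname{ord}\mathcal W\le O(1)$. Now compute it with $s$ times a fixed basis of $\mathcal A^k$, completed by at most $4a$ such products. This gives $\operatorname{ord}\mathcal W\ge a\operatorname{ord}s-4aq-O(1)$, and (8) follows.

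*Proof of Lemma 5.* Set $y_0=y_1=0$. By (6), all $y_j$ vanish and $\hat\ell_j,\hat r_j$ become block diagonal. Let $\ell_j',r_j',\kappa_j$ be the upper left $2\times2$ blocks of $\hat\ell_j,\hat r_j,K_j$. Put $Y_j=\ell_j'\operatorname{diag}(1,x_j)\,r_j'$.

The Gauss factors of an upper left block are the blocks of the Gauss factors. The six relations therefore give, up to invertible scalar series,
$$Y_{j+2}\propto Y_j\kappa_jY_{j+1}\propto Y_{j+1}\kappa_{j+1}Y_j. \tag{9}$$
The hypothesis says that the first columns of $\kappa_0$ and $\kappa_1$ are not parallel.

The second row of $Y_j$ has order at least $f_j$ in $(x_0,x_1)$, and $(Y_j)_{11}=1$. The $(2,1)$ entry of (9) then shows that $(Y_j\kappa_j)_{21}$ has order at least $f_{j+2}$.

Put $X_j=Y_j\kappa_j/\sqrt{x_j\det\kappa_j}$. These matrices have determinant one, and by (9) their signs can be chosen so that $X_{j+2}=X_{j+1}X_j$. The commutator $(X_1X_0)^{-1}X_0X_1$ is proportional to $\kappa_0^{-1}\kappa_1$ and has determinant one, so it is constant. Write its trace as $2+\rho^2$, with $\rho$ in the algebraic closure $\mathsf k$ of $\mathcal F$.

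Assume now that $Y_0$ and $Y_1$ are algebraic. For $j=0,1$, the series $(\operatorname{tr}X_j)^{-2}$ is $x_j$ times an invertible series. We can therefore substitute for $x_0,x_1$ series of order two in $1/\zeta$ such that
$$\operatorname{tr}X_0=\zeta,\qquad \operatorname{tr}X_1=\zeta-\rho .$$
Algebraic power series are closed under composition and inversion. All entries of all $X_j$ thus become algebraic over $\mathsf k(\zeta)$.

The Fricke identity for the trace of the commutator reads
$$(\operatorname{tr}X_2-2)\big(\operatorname{tr}X_2-\zeta(\zeta-\rho)+2\big)=0 .$$
Since $\operatorname{tr}X_2$ has a pole at infinity, the second factor vanishes. Next, the Cayley–Hamilton theorem gives $X_{j+1}=(\operatorname{tr}X_j)X_{j-1}-X_{j-2}^{-1}$. Taking traces shows that $\operatorname{tr}X_j$ is a polynomial of degree $f_j$. The entries $s_j=(X_j)_{21}$ obey the antitrace recursion [25]
$$s_{j+1}=(\operatorname{tr}X_j)\,s_{j-1}+s_{j-2}.$$

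Hence $s_j$ is a combination of $s_0,s_1,s_2$ with polynomial coefficients of degree at most $f_j$. On the other hand,
$$\operatorname{ord}s_j\ge2f_{j+2}-f_j=f_{j+3}.$$
As $f_{j+3}/f_j\to\tau^3>4$, (8) forces $s_j=0$ for all large $j$. The recursion then gives $s_0=s_1=0$. So the commutator, and with it $\kappa_0^{-1}\kappa_1$, is upper triangular. This contradicts the hypothesis. ∎

### 5. An auxiliary polynomial excludes the coupling

**Lemma 6.** *The lines $P_0u^+$ and $P_1u^+$ agree modulo $U^-$.*

*Proof.* Suppose not. At $y_0=y_1=0$, consider the field generated over $\mathbb C$ by $z,x_0,x_1$ and the entries of $\ell_0,\ell_1,r_0,r_1$. The first two columns of $\ell_0$ span $U^+$, and the first two rows of $r_0$ have kernel $U^-$. The field therefore contains $\mathcal F_0(x_0,x_1)$.

By Lemmas 3 and 5, we can select $d+3$ of the generators that are algebraically independent at $y_0=y_1=0$. Their full series, together with $y_0$ and $y_1$, form $d+5$ algebraically independent series. Indeed, the terms of lowest degree in $y_0,y_1$ in any relation would give a relation at $y_0=y_1=0$.

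For both $\nu=2$ and $\nu=4$ we thus have $d+\nu+1$ independent series in $\nu$ variables. A complex polynomial $\Phi$ of degree at most $D$ in them has at least $cD^{d+\nu+1}$ free coefficients. The coefficients of order $k$ of the resulting series lie in $\mathcal L^{2k+D}$. Since $\mathcal F$ has transcendence degree $d$, this space has dimension $O((k+D)^d)$.

For any fixed $\Lambda$, vanishing below order $\Lambda D$ therefore imposes only $O(D^{d+\nu})$ linear conditions. For large $D$ there is a $\Phi$ whose series is non-zero and has order at least $\Lambda D$.

Let $R_m(z)$ be the value of $\Phi$ on the corresponding actual quantities of generations $m$ and $m+1$. Let $\Theta_m$ be the product of the squared leading principal minors of $W_m$ and $W_{m+1}$. Then
$$\Theta_m^D\ \text{ and }\ \Theta_m^DR_m\ \text{ are polynomials in $z$ of degree at most } CDq_m. \tag{10}$$
Also $\log|\Theta_m|=O(q_m)$ locally uniformly. The constants here and below do not depend on $\Lambda$ or $\Phi$. There are two cases.

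*Case 1: $\lambda_1$ is not constant on $Z$.* Take $\nu=4$. Pick $E_1,E_2\in Z$ with $\lambda_1(E_1)>\lambda_1(E_2)$, and points $E_1+i\eta_1$, $E_2+i\eta_2$ with $0<\eta_2\ll\eta_1\ll1$. Both $g$ and $\lambda_2$ are larger at the first point. Hence there are nearby closed discs $\mathcal D_1,\mathcal D_2$, avoiding the discarded set, such that
$$\mu(z_1)\ge(1+c)\,\mu(z_2)\qquad(z_1\in\mathcal D_1,\ z_2\in\mathcal D_2)$$
for every monomial.

A polynomial $p$ satisfies $|p(z_2)|\le e^{C\deg p}\max_{\mathcal D_1}|p|$. Apply this to $\Theta_m^DR_m$ at a point $z_2$ where equality holds in (7). Letting $m\to\infty$ gives $c\,\mu_*(z_2)\le CD$. But $\mu_*(z_2)\ge c\Lambda D$, a contradiction for large $\Lambda$.

*Case 2: $\lambda_1$ has a constant value $\lambda_*$ on $Z$.* Take $\nu=2$. The function $\lambda_1$ is harmonic on $\mathcal D$ and even in $\operatorname{Im}z$, so it equals $\lambda_*$ on $\mathcal D$ and hence on $\mathcal O$. Thus $g=2\lambda_*-\lambda>0$ on $\mathcal O$, and $\mathcal O$ is bounded by (c).

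At a non-real boundary point of $\mathcal O$ we have $\lambda_1=\lambda_2$. Upper semicontinuity of $\lambda_1$ and continuity of $\lambda$ give $\lambda=2\lambda_*$ there. There are uncountably many such points, so one of them, $z_*$, is not critical for $\lambda$. Near $z_*$, the side $\lambda<2\lambda_*$ meets $\mathcal O$ and contains no boundary point, so it lies in $\mathcal O$.

Let $\tilde g$ be the harmonic conjugate of $2\lambda_*-\lambda$ vanishing at $z_*$. For small fixed $c$ and all small $\varepsilon>0$, the arcs $\{g=\varepsilon,\ |\tilde g|\le c\}$ are graphs over a fixed line. Along such an arc, $\arg(z-z')$ has net change at most $2\pi$ for every $z'$ off the arc. By (10), the net change of $\arg R_m$ is at most $CDq_m$, provided the arc contains no zero or pole of $R_m$.

Among the monomials in the expansion of $R_m$ that are free of $y_0,y_1$, exactly one minimizes $n_0+\tau n_1$. This minimum is at least $\Lambda D$. For small $\varepsilon$ that monomial dominates all others on the arc, since $g=\varepsilon$ while $\lambda_2=\lambda_*-\varepsilon$. Choose $\varepsilon$ so that the arc avoids the discarded set and the zeros of its coefficient.

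Near the arc, $R_m$ then has no zeros or poles for large $m$, and $q_m^{-1}\log|R_m|\to-(n_0+\tau n_1)g$ uniformly. By the Cauchy–Riemann equations, $\arg R_m$ changes by at least $c\Lambda Dq_m$. For large $\Lambda$ this is again a contradiction. ∎

### 6. Decoupling of the open channel

Choose a generator $e$ of $u^-$ that is holomorphic on $\mathcal D$ and real for real $z$. Normalize $v_j\in P_ju^+$ by $\langle e,v_j\rangle=1$. These vectors are also holomorphic on $\mathcal D$ and real for real $z$. Lemma 6 gives $v_0-v_1\in U^-$ on $\mathcal D_+$.

Suppose $v_0-v_1$ were not identically parallel to $e$. Then these two vectors would span $U^-$ outside a discrete set. The Weyl function of the left half-ladder would be meromorphic on $\mathcal D$ and real on its diameter. That half-ladder would have no essential spectrum there, although $Z$ is non-empty. Hence $v_0-v_1\in u^-$.

It follows that $F^c$ is the same for $\omega^0$ and $\omega^1$ at rung $0$. By Lemma 2, so is $F^o$. The mirror argument shows that $F^c$ agrees at rung $2$, and hence so does $F^o=U^+\cap F^c$. Invariance extends the agreement to every rung $n\ne1$. By Lemma 1, the line $F^o$ does not depend on $\omega$.

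This line is spanned by a common eigenvector of $M_L(z)$ and $M_S(z)$. By (3), its eigenvalues $\xi_L,\xi_S$ have modulus at least one. They also satisfy
$$\tau^{-1}\log|\xi_L|+\tau^{-2}\log|\xi_S|=\lambda_2(z).$$
Let $z$ descend vertically to any $E\in Z$, so that $\lambda_2(z)\to0$. A subsequential limit is a common eigenvector with unimodular eigenvalues $e^{-ik_L},e^{-ik_S}$. It generates a non-zero solution of the form (2). Thus $Z\subset\mathcal B$, and the Theorem is proved. ∎

## IV. Band engineering and the role of ordered strands

### 1. Symmetric hopping

The hopping matrices of Ref. [8] are symmetric. In that setting the criterion becomes a condition on a single vector.

**Corollary 1.** *Let $T_L,T_S$ be symmetric and the ladder non-trivial. Its absolutely continuous spectrum is the union of the intervals $[\epsilon-2|t|,\epsilon+2|t|]$ for which some real $\phi\ne0$ satisfies*
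$$V_\alpha\phi=V_\beta\phi=V_\gamma\phi=\epsilon\phi,\qquad T_L\phi=\pm T_S\phi=t\phi. \tag{11}$$
*If there is no such $\phi$, the spectrum has zero measure.*

Symmetric $2\times2$ matrices with a common eigenvector commute. So both ingredients of Ref. [8], commutation and correlation, are forced by the existence of a band, apart from the sign in (11).

*Proof.* Clearly (11) puts its interval in $\mathcal B$. Conversely, take infinitely many energies in $\mathcal B$. It suffices to show that one of them lies in such an interval.

Put $\xi=e^{ik_L}$, $\xi'=e^{ik_S}$, $J=V_\beta-V_\alpha$ and $J'=V_\gamma-V_\alpha$. Each $\xi$ belongs to at most two energies, so we may assume that the $\xi$ are distinct and non-real. Subtracting the equations (2) gives
$$(\xi T_L-\xi'T_S-J)\phi=0,\qquad(\xi^{-1}T_L-\xi'^{-1}T_S-J')\phi=0. \tag{12}$$

We first show that $\phi$ can be taken real. If $T_L$ and $V_\alpha$ are not both scalar, $V_\alpha+2\cos k_L\,T_L$ has simple eigenvalues for all but one value of $\cos k_L$, which suffices. Otherwise scale so that $T_L=1$.

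If $T_S$ and $J$ did not commute, $\det(\xi-\xi'T_S-J)$ would be irreducible, since its discriminant in $\xi$ is not a square. By (12) it would divide $\det(\xi'-\xi T_S-\xi\xi'J')$. Both polynomials have degree two in each variable, so they would be proportional. The first would then be homogeneous, hence reducible.

So $T_S$ and $J$ commute. The kernel in the first equation of (12) is then spanned by a real vector, unless the matrix vanishes. In that event $T_S$ is scalar, and $\phi$ can be taken to be a real eigenvector of $J'$.

For real $\phi$, the imaginary and real parts of (12) give $T_S\phi=\rho T_L\phi$ and $J\phi=\rho'T_L\phi$, with $\xi-\rho\xi'=\rho'$. Here $\rho,\rho'$ are eigenvalues of $T_L^{-1}T_S$ and $T_L^{-1}J$, so one pair occurs infinitely often. The circles $|\xi|=1$ and $|\xi-\rho'|=|\rho|$ must then coincide. Thus $T_S\phi=\pm T_L\phi$ with a fixed sign, and $J\phi=J'\phi=0$.

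Two independent such vectors would make the ladder trivial. So $\phi$ is fixed, and the first equation of (2) at two values of $\cos k_L$ gives (11). ∎

### 2. A band without commutation

For non-symmetric hopping, (2) has further solutions. Put $v=(1,0)^t$ and $v'=(1,1)^t$, choose numbers $0<a_L<a_S$, and set
$$T_b=1+a_b\,vv'^t,\qquad V_n=a_{\omega_n}vv^t+a_{\omega_{n-1}}v'v'^t .$$
Then (2) holds with $k_L=k_S=k$, $E=2\cos k$ and $\phi=(e^{ik},-1-e^{ik})^t$, because $(v+e^{ik}v')^t\phi=0$. The absolutely continuous spectrum therefore contains $[-2,2]$. The matrices $V_\beta-V_\alpha$ and $V_\gamma-V_\alpha$ have no common eigenvector, so no fixed change of basis decouples this ladder.

### 3. Ordered strands in a Fibonacci strip

The Theorem applies block by block to any strip whose five matrices have a common orthogonal splitting into blocks of size at most two. A block of size one is treated by doubling it. This includes every strip of three or four strands that is symmetric about its axis. It also gives the following result at all widths.

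Let $N\ge2$ strands be alternately Fibonacci and ordered. The Fibonacci strands have non-zero hoppings $t_L,t_S$ with $|t_L|\ne|t_S|$, and site energies $\epsilon_\alpha,\epsilon_\beta,\epsilon_\gamma$. The ordered strands have hopping $t\ne0$ and site energy $\epsilon$. Neighbouring strands are joined only by rung hoppings $\Gamma_\alpha,\Gamma_\beta,\Gamma_\gamma$, not all zero.

**Corollary 2.** *If $N$ is odd and both outer strands are ordered, the absolutely continuous spectrum is exactly $[\epsilon-2|t|,\epsilon+2|t|]$. In every other case the spectrum is a Cantor set of zero measure.*

*Proof.* Take the singular value decomposition of the adjacency matrix between the two kinds of strand. It splits the strip into ladders with
$$T_b=\begin{pmatrix}t_b&0\\0&t\end{pmatrix},\qquad V_\alpha=\begin{pmatrix}\epsilon_\alpha&s\Gamma_\alpha\\s\Gamma_\alpha&\epsilon\end{pmatrix},$$
and likewise for $\beta$ and $\gamma$. Here $s=2\cos[\pi p/(N+1)]>0$, with $1\le p\le\lfloor N/2\rfloor$.

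None of these ladders is trivial, since $|\det T_L|\ne|\det T_S|$. Condition (11) would force $\phi\propto(0,1)^t$ and then $\Gamma_\alpha=\Gamma_\beta=\Gamma_\gamma=0$. So each ladder has spectrum of zero measure. For odd $N$ one chain remains, of the same kind as the outer strands. It contributes the stated band if it is ordered, and a null set otherwise. ∎

For $N=3$ with a central ordered strand, this is the line defect geometry of Ref. [8]. An arbitrarily weak coupling removes the whole band of the ordered chain.

## V. Concluding remarks

We have determined the absolutely continuous spectrum of every real two-strand Fibonacci ladder of the form (1). In a non-trivial ladder every band comes from the waves (2), which solve each rung equation separately and do not depend on the long-range order of the bonds. Fibonacci order by itself creates no band.

The proof does not cover complex hopping or irreducible blocks of size three or more, and it does not determine the type of the singular spectrum. The five-strand strip with a single ordered strand, studied numerically in Ref. [8], contains a block of size three and is not decided here. Its three-strand counterpart has no continuous band, so the reported continua deserve to be re-examined.
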